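\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbf m}
\newcommand{\bv}{\mathbf v}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\ch}{ch}
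\DeclareMathOperator{\csf}{csf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\title{Splitting the cohomology of Hessenberg varieties over partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro computed the characters of the local systems in the decomposition theorem for the map from a regular semisimple Hessenberg variety to projective space. We compute them, for every $d$, for the map that remembers the first $d$ subspaces of the flag. The answer is a sum over systems of $d$ disjoint paths, corrected by a universal matrix of Kazhdan--Lusztig type. For $d=2$ we put it in closed form.

For $d\le 3$ we prove that all these local systems are, in each degree, sums of Young permutation modules. The corresponding statement for the flags $V_1\subset V_{n-1}$ is false.
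\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blow up $\mathbb P^2$ at its three coordinate points. The cohomology of the resulting surface is that of $\mathbb P^2$ together with one class for each point, and $S_3$ permutes the three new classes. This surface is a Hessenberg variety, and the splitting is an instance of the decomposition theorem. We study such splittings for all regular semisimple Hessenberg varieties, and we ask whether their pieces are permutation modules.

A \emph{Hessenberg function} is a nondecreasing map $\m\colon[n]\to[n]$ with $\m(i)\ge i$. Its indifference graph $G_\m$ has the edges $\{i,j\}$ with $i<j\le\m(i)$, and $|\m|$ denotes the number of edges. The chromatic quasisymmetric function $\csf_q(G_\m)$ is the sum of $q^{\operatorname{asc}(\kappa)}\prod_i x_{\kappa(i)}$ over the proper colorings $\kappa$, where $\operatorname{asc}(\kappa)$ counts the edges along which $\kappa$ increases. It is symmetric \cite{SW}. Let $G^{rs}\subset GL_n(\C)$ be the regular semisimple locus, and let
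\[
\cY_\m^{rs}=\{(X,V_\bullet);\ X\in G^{rs},\ V_\bullet\text{ a complete flag in }\C^n,\ XV_i\subset V_{\m(i)}\}.
\]
Monodromy gives an action of $S_n$ on the cohomology of a fiber of $\cY^{rs}_\m\to G^{rs}$. By Brosnan--Chow \cite{BC} and Guay-Paquet \cite{GP}, its graded Frobenius character is $\omega\csf_q(G_\m)$. Here $q$ has cohomological degree $2$ and $\omega$ exchanges $e_\lambda$ and $h_\lambda$. Hikita \cite{Hi} proved that $\csf_q(G_\m)$ is $e$-positive at $q=1$, and $e$-positivity over $\N[q]$ was proved in \cite{OA}.

Let $\cB_d$ be the variety of partial flags $V_1\subset\dots\subset V_d\subset\C^n$, and let
\[
f_d\colon \cY_\m^{rs}\to G^{rs}\times\cB_d
\]
be the forgetful map. Abreu and Nigro \cite[Theorem 1.2]{AN} gave a formula for the characters of the local systems in $Rf_{1*}\C$. They conjectured that these characters are $h$-positive \cite[Conjecture 1.8]{AN}, and Huh, Hwang, Kim, Kim and Oh \cite{HHKKO} proved this at $q=1$. For general $d$, the shape of the decomposition is known from the theory of parabolic character sheaves \cite{Lu2,ANp}. McNulty \cite{Mc} recently used it to prove Haiman's conjecture for hooks. This leaves the following question.

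\begin{question}
What are the characters of the local systems in $Rf_{d*}\C$? Are they $h$-positive?
\end{question}

We assume from now on that $\m(1)\ge d$. Nothing is lost, since replacing $\m$ by $\max(\m,d)$ does not change the characters (Remark \ref{rem:general}).

We first describe the supports. Given $(X,V_\bullet)\in G^{rs}\times\cB_d$, choose $\bv_j\in V_j\setminus V_{j-1}$ and form the list
\[
\bv_1,\dots,\bv_d,\ X\bv_1,\dots,X\bv_d,\ X^2\bv_1,\dots
\]
The vector $X^i\bv_j$ is independent of its predecessors exactly when $i\le a_j$, for some $a=(a_1,\dots,a_d)\in\N^d$. Let $\cH_a^\circ$ be the locus with a given $a$, and let $\cH_a$ be its closure. The list spans an $X$-invariant subspace $K$ of codimension $k=n-d-|a|$. Ordering the eigenvalues of $X$ on $\C^n/K$ gives an $S_k$-cover of $\cH_a^\circ$, so a graded $S_k$-module $L$ defines a graded local system there. We write $IC_{\cH_a}(L)$ for its intermediate extension, normalized to restrict to that local system.

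The stratum $\cH^\circ_a$ has its own Hessenberg function $\m_a$ on $[d+|a|]$. Number the pairs $(i,j)$ with $0\le i\le a_j$ in lexicographic order, and let $\m_a$ send $(i,j)$ to the last pair that is at most $(i+1,j)$. Counting edges gives
\begin{equation}\label{eq:ma}
|\m_a|=|a|+\binom d2+c(a)+\sum_{j<l}\min(a_j,a_l),\qquad c(a):=\sum_{j<l}\min(a_j,a_l+1).
\end{equation}

A \emph{path} of length $l$ from $j\le d$ is a sequence $\tau(0)=j,\tau(1),\dots,\tau(l)$ of distinct vertices with $d<\tau(i+1)\le\m(\tau(i))$. Given an ordered list $\tau$ of disjoint paths, concatenate them and append the remaining vertices in increasing order. Let $\wt_\m(\tau)$ be the number of edges of $G_\m$ whose larger end comes first in this word.

\begin{definition}
For $a\in\N^d$ put
\[
\st_a(\m)=q^{-c(a)}\sum_\tau q^{\wt_\m(\tau)}\csf_q(G_\m\setminus\tau).
\]
The sum is over the systems of disjoint paths $\tau_1,\dots,\tau_d$ in which $\tau_j$ starts at $j$ and has length $a_j$. The paths are listed in increasing lexicographic order of $(a_j,j)$.
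\end{definition}

Let $\Lambda$ be the ring of symmetric functions. Our first result is proved in Section \ref{sec:geom}.

\begin{theorem}\label{thm:main}
For every $d$ we have $Rf_{d*}\C=\bigoplus_{|a|\le n-d}IC_{\cH_a}(L_a)$, where $L_a$ is a graded $S_{n-d-|a|}$-module. The symmetric functions $g_a(\m):=\omega\ch(L_a)$ are the solution of the unitriangular system
\begin{equation}\label{eq:system}
\st_b(\m)=\sum_a P_{a,b}\,g_a(\m).
\end{equation}
The coefficients $P_{a,b}\in\Lambda[q]$ do not depend on $\m$ or $n$. They are homogeneous of degree $|a|-|b|$ in $x$, and they are determined by two conditions:
\begin{enumerate}
\item $P_{a,a}=1$, and $\deg_qP_{a,b}<\frac12(|\m_a|-|\m_b|)$ for $b\ne a$;
\item for every $\m$, the polynomial $g_a(\m)$ is palindromic in $q$ with center $\frac12(|\m|-|\m_a|)$.
\end{enumerate}
\end{theorem}

The recursion \eqref{eq:recursion} computes $P$ from the path sums $\st_b(\m_a)$. For $d=1$ the solution of \eqref{eq:system} is the formula of Abreu and Nigro. For $d=2$ there is a closed formula of the same kind. For $a,b\in\N$ let
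\[
\phi_{a,b}=q^{-\min(a,b+1)}\sum_{k,l\ge0}(-1)^{k+l}h_kh_l\sum_{\tau}q^{\wt_\m(\tau)}\csf_q(G_\m\setminus\tau).
\]
Here $\tau$ runs over the pairs of disjoint paths $\tau_1,\tau_2$ from $1,2$ of lengths $a+k$ and $b+l$. We list $\tau_1$ first if $a\le b$, and $\tau_2$ first otherwise.

\begin{theorem}\label{thm:two}
For $d=2$ we have
\[
g_{a,b}(\m)=\begin{cases}
\phi_{a,b}-\phi_{b,a}&\text{if }a<b,\\
\phi_{a,b}-\phi_{b+1,a-1}&\text{if }a>b+1,\\
\sum_{k\ge0}q^ke_k\,\phi_{\lceil (a+b+k)/2\rceil,\lfloor (a+b+k)/2\rfloor}&\text{if }a-b\in\{0,1\}.
\end{cases}
\]
\end{theorem}

\begin{example}
For $\m=(3,4,4,4)$ we find $\phi_{1,1}=\phi_{2,0}=1$, $\phi_{0,2}=1+q$, $\phi_{1,0}=\phi_{0,1}=-qe_1$ and $\phi_{0,0}=q^2h_2$. Hence $g_{1,1}=1$, $g_{0,2}=q$, and the other $g_{a,b}$ vanish. Indeed, $f_2$ is the blow-up of the locus $XV_1\subset V_2$, which has codimension two. For $\m=(2,3,4,4)$ the nonzero terms are $g_{0,2}=1$ and $g_{0,0}=qe_2$.
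\end{example}

These formulas contain signs. In Section \ref{sec:pos} we prove that the signs cancel.

\begin{theorem}\label{thm:pos}
Let $d\le3$. For every $\m$ and every $a$, the coefficients of $g_a(\m)$ in the elementary basis lie in $\N[q]$. Equivalently, each graded piece of $L_a$ is a direct sum of Young permutation modules. The same holds for any $d$ if at most three of the vertices $1,\dots,d$ have a neighbor larger than $d$.
\end{theorem}

The case $d=1$ is the statement of \cite[Conjecture 1.8]{AN}. The cases $d=2,3$ are successive strengthenings of it (Remark \ref{rem:pad}). They establish, for Hessenberg varieties and these flag varieties, the conjecture \cite[Conjecture 1.4]{ANp} that the local systems on a partial flag variety come from permutation representations. Grassmannians are covered as well.

\begin{corollary}\label{cor:gr}
If $d\le3$ and $\m(1)\ge d$, then the local systems in the decomposition theorem for $\cY^{rs}_\m\to G^{rs}\times\Gr(d,n)$ are, in each degree, sums of Young permutation modules.
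\end{corollary}

The proof of Theorem \ref{thm:pos} starts from the method of \cite{OA}. There the graph is placed among auxiliary vertices, and mutations that rotate it identify the monomial symmetric functions of the graph with theta functions. The positivity of quantum theta functions is due to Davison and Mandel \cite{DM}. We add $d$ marked vertices and study the canonical basis defined by Theorem \ref{thm:main}. The main new step is Lemma \ref{lem:reduce}, which reduces positivity to graphs whose unmarked part has independence number at most $d$.

We do not know whether Theorem \ref{thm:pos} holds for all $d$. It does not extend to all partial flag varieties: Appendix \ref{app} gives a counterexample with the flags $V_1\subset V_{n-1}$.

\section{Computing the Frobenius character $\ch(L_a)$}\label{sec:geom}

\begin{lemma}\label{lem:strata}
The stratum $\cH_a^\circ$ is smooth and irreducible of dimension $n^2+|\m_a|$, and its $S_k$-cover is connected. If $n=d+|a|$, then $f_d$ maps $\cY_{\m_a}^{rs}$ onto $\cH_a$ and is an isomorphism over $\cH_a^\circ$.
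\end{lemma}

\begin{proof}
Let $V_l$ be the span of the first $l$ independent vectors of the list. This identifies $\cH_a^\circ$ with an open subset of the variety of $(X,V_1\subset\dots\subset V_{d+|a|})$ with $XV_l\subset V_{\m_a(l)}$. The open condition is that, for $i<a_j$, the map induced by $X$ from the graded piece $(i,j)$ to the graded piece $(i+1,j)$ is nonzero. That variety is open in a vector bundle over a partial flag variety, and has the stated dimension. The $S_k$-cover is obtained by adding an invariant complete flag in $\C^n/K$, so it has the same description.
\end{proof}

The next lemma is Brunovsk\'y's normal form \cite{Br}, adapted to a flag.

\begin{lemma}\label{lem:normal}
Let $(X,V_\bullet)\in\cH_a^\circ$. Then $K$ has a basis $\bv_{i,j}$, $0\le i\le a_j$, such that $\bv_{0,j}\in V_j$ and $X\bv_{i,j}\equiv\bv_{i+1,j}$ modulo $V_d$, where $\bv_{a_j+1,j}=0$.
\end{lemma}

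\begin{proof}
There is a relation $\sum_{i\le a_j+1}X^i\mathbf w_i=0$ with $\mathbf w_i\in V_d$ and $\mathbf w_{a_j+1}\in \bv_j+V_{j-1}$. Put $\bv_{0,j}=\mathbf w_{a_j+1}$ and $\bv_{i+1,j}=X\bv_{i,j}+\mathbf w_{a_j-i}$. Then $\bv_{i,j}$ is $X^i\bv_j$ plus a combination of its predecessors.
\end{proof}

\begin{proposition}\label{prop:stalk}
The odd cohomology sheaves of $Rf_{d*}\C$ vanish. On $\cH_a^\circ$ the even ones are local systems whose composition factors come from $S_k$, and their graded character is $\omega\st_a(\m)$.
\end{proposition}

\begin{proof}
The bases of Lemma \ref{lem:normal} form a principal bundle over $\cH_a^\circ$. Its group is the unit group of a finite-dimensional algebra, hence is connected. We may therefore compute after pulling back to this bundle. Let $W_j$ be the span of the $\bv_{i,j}$, and let $W_0$ be the $X$-invariant complement of $K$. Since $\m(1)\ge d$, the fiber of $f_d$ depends only on $X$ modulo $\Hom(\C^n,V_d)$. So we may replace $X$ by the operator $X_0$ that agrees with $X$ on $W_0$ and sends $\bv_{i,j}$ to $\bv_{i+1,j}$.

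We split off one summand at a time, as in Lusztig's restriction formula \cite{Lu1}. Take $j$ with $(a_j,j)$ minimal. Put $W'=W_j$, and let $W''$ be the sum of the other summands. A flag in the fiber determines flags $F'$ in $W'$ and $F''$ in $W''\cong\C^n/W'$, and the set $S\subset[n]$ of steps at which its intersection with $W'$ grows. We have $S\cap[d]=\{j\}$, and $F',F''$ satisfy the Hessenberg conditions for the subgraphs induced on $S$ and on its complement.

Fix $S,F',F''$, and let $F$ be the corresponding direct sum flag. Let $\mathfrak a\subset\Hom(W'',W')$ be the space of maps preserving $V_1,\dots,V_d$, and let $\mathfrak a_F$ be the space of maps preserving $F$. The flags with these data are the $(1+\eta)F$, for $\eta\in\mathfrak a/\mathfrak a_F$, such that $[X_0,\eta]F_i\subset F_{\m(i)}$ for all $i$.

We claim that $\eta\mapsto[X_0,\eta]$ maps $\mathfrak a$ onto $\Hom(W'',W'/\C\bv_{0,j})$. Write $\eta=\sum_i\bv_{i,j}\otimes\eta_i$. We must prescribe $\eta_{i-1}-\eta_iX_0$ for $1\le i\le a_j$, and this gives $\eta_i=\eta_{a_j}X_0^{a_j-i}$ plus known terms. The condition $\eta\in\mathfrak a$ then prescribes $\eta_{a_j}$ on some of the vectors $X_0^i\bv_{0,l}$ with $i\le a_j$ and $l\ne j$. These vectors are independent because $a_l\ge a_j$. This proves the claim.

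It follows that the linear conditions on $\eta$ are independent. The flags with a given $S$ therefore form a vector bundle over the variety of pairs $(F',F'')$. Counting pairs $i\notin S$, $i'\in S$, its rank is
\[
\#\{d<i<i'\}-\#\{\m(i)<i'\}=\#\{i<i'\le\m(i)\}-(d-1)a_j-(j-1).
\]
By \cite[Proposition 2.4]{AN} with $k=0$, the variety of flags $F'$ is paved by affine spaces. There is one for each path from $j$ with vertex set $S$, and its dimension is the number of inverted edges within the path.

Now repeat the argument for $W''$. The subtracted constants add up to $c(a)$. We obtain a filtration of the family by closed subsets, whose pieces are indexed by the systems $\tau$. The piece for $\tau$ is an iterated affine bundle of rank $\wt_\m(\tau)-c(a)$ over the Hessenberg variety of $X|_{W_0}$ for the graph $G_\m\setminus\tau$. By \cite{BC} the latter has even cohomology, with monodromy character $\omega\csf_q(G_\m\setminus\tau)$. The long exact sequences with compact supports break into short ones, and the result follows.
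\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The variety $\cY_\m^{rs}$ is smooth, so $Rf_{d*}\C$ is a sum of shifted simple perverse sheaves \cite{BBD}. Each summand inherits the properties in Proposition \ref{prop:stalk}. Its support is thus some $\cH_a$, its local system comes from $S_k$, and its shift is even. This gives the decomposition, and (2) is Verdier duality.

For $n=d+|a|$, let $\omega P_{a,b}$ be the character of the stalk of $IC_{\cH_a}(\C)$ on $\cH_b^\circ$. This makes sense because, by Lemma \ref{lem:strata}, this complex is a summand of the direct image for $\m_a$. Condition (1) is the support condition for an intersection complex.

For general $n$, the stalk of $IC_{\cH_a}(L)$ on $\cH_b^\circ$ has character $\omega(P_{a,b})\ch(L)$. To see this, we argue as in \cite[Lemma 2.8]{AN}. Consider the triples $(X,V_\bullet,W)$, where $W\supset V_d$ is $X$-invariant of dimension $d+|a|$. Forgetting $W$ is a finite map, and it is birational from the closure of the locus $W=K$, $(X,V_\bullet)\in\cH_a^\circ$ onto $\cH_a$. Taking $(X|_W,V_\bullet)$ and $X|_{\C^n/W}$ up to conjugation is a smooth map. So $IC_{\cH_a}(L)$ is the direct image of the pullback of $IC_{\cH_a}(\C)\boxtimes L$, where the first factor is taken for $GL(W)$. The sum over the choices of $W$ is induction from a Young subgroup, which gives the product of characters. Taking stalks in the decomposition now gives \eqref{eq:system}.

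Finally take $\m=\m_a$. By Lemma \ref{lem:strata}, $\st_a(\m_a)=1$, and the other $\st_b(\m_a)$ vanish unless $|\m_b|<|\m_a|$. For such $b$,
\begin{equation}\label{eq:recursion}
P_{a,b}+g_b(\m_a)=\st_b(\m_a)-\sum_{|\m_b|<|\m_{a'}|<|\m_a|}P_{a',b}\,g_{a'}(\m_a).
\end{equation}
Conditions (1) and (2) separate the two terms on the left in a unique way. This determines $P$, by increasing induction on $|\m_a|$ and decreasing induction on $|\m_b|$.
\end{proof}

\begin{remark}\label{rem:general}
Let $\m$ be arbitrary and put $\overline\m=\max(\m,d)$. Let $\mathcal Z_\m\subset G^{rs}\times\cB_d$ be defined by the conditions $XV_j\subset V_{\m(j)}$ with $\m(j)\le d$. Both $\mathcal Z_\m$ and $\mathcal Z_{\overline\m}$ map smoothly, with connected fibers, to the same space of pairs $(X\bmod V_d,\,V_\bullet)$. The two direct images are pulled back from one complex on that space. So the decomposition for $\m$ is the one for $\overline\m$, with the strata intersected with $\mathcal Z_\m$.
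\end{remark}

\begin{remark}\label{rem:pad}
Let $\m'$ be obtained from $\m$ by adding a new first vertex, adjacent only to the next $d$ vertices. Then $\st_{(0,a)}(\m')=\st_a(\m)$, the other path sums vanish, and $\m_{(0,a)}=(\m_a)'$. By \eqref{eq:recursion} and \eqref{eq:system}, $g_{(0,a)}(\m')=g_a(\m)$ and the other $g_b(\m')$ vanish. Hence it suffices to prove Theorem \ref{thm:pos} for $d=3$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:gr}, given Theorem \ref{thm:pos}]
Define $\m^+$ on $[n+d]$ by $\m^+(i)=2d$ for $i\le d$ and $\m^+(d+i)=d+\m(i)$. Consider the union of the strata for $GL_{n+d}$ with all $a_j\ge1$. It is open, and over it $V_{2d}=V_d+XV_d$. Send a point of it to the triple $(\C^{n+d}/V_d,\,V_{2d}/V_d,\,X\bmod V_{2d})$. This is a smooth map with connected fibers to the stack of triples $(W,V,X\bmod V)$, and $G^{rs}\times\Gr(d,n)$ has such a map too. The two images agree: by Lemma \ref{lem:normal}, changing $X$ modulo $V$ allows any eigenvalues on $K$. Both direct images are pulled back from the same complex on the stack. So the local systems on the Grassmannian are given by the modules $L_a$ for $\m^+$ with all $a_j\ge1$.
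\end{proof}

\section{Combinatorics of $\ch(L_a)$}\label{sec:comb}

We now express $g_a(\m)$ as a coefficient in a quantum torus. Apart from the marked vertices, the setting is that of \cite{OA}, which builds on noncommutative symmetric functions of posets \cite{Hw}. Put $q=v^{-2}$ and $[k]=(v^k-v^{-k})/(v-v^{-1})$.

A \emph{configuration} $\Gamma$ is a finite set of vertices $w$ with positions $\pos(w)\in(-1,N]$. It consists of \emph{anchors} $o_0,\dots,o_N$ at $0,\dots,N$, of \emph{markers} $z_0,\dots,z_{d-1}$ at increasing positions in $(-1,0)$, and of \emph{bridges}. A bridge has \emph{level} $i$ if it lies in $(i-1,i)$, where $1\le i\le N$. The fractional parts of the markers and bridges are distinct. Each level contains a bridge, and if $N\ge1$, any two markers are separated modulo $1$, on both sides, by bridges of level $1$. Two distinct vertices are adjacent if their distance is less than $1$. Every $G_\m$ with $\m(1)\ge d$ is an induced subgraph of a configuration, with $1,\dots,d$ as the markers: choose a generic unit interval representation and put the origin just after the vertex $d$.

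Let $M$ be the lattice with the vertices as basis. Define a skew form by $\langle w,w'\rangle=1$ if $w$ is to the left of $w'$, they are adjacent, and they are not both markers. All other pairs have pairing $0$. The quantum torus has the $\Z[v^{\pm1}]$-basis $u^p$, $p\in M$, with $u^pu^{p'}=v^{\langle p,p'\rangle}u^{p+p'}$. Its \emph{bar involution} is the anti-automorphism that fixes each $u^p$ and inverts $v$.

Let $e_k(\Gamma)$ be the sum of $u^I$ over the independent sets $I$ of $k$ non-markers. These elements commute, by the involution of \cite{SW} (see \cite[Section 2]{OA}). So $F(\Gamma)$ is defined, and bar-invariant, for each $F\in\Lambda$.

The \emph{roots} of $\Gamma$ are the vectors $w'-w$, where $w,w'$ are consecutive non-markers. \emph{Mutation} at a root $r$ replaces $r$ by $-r$ and every other root $r'$ by $r'+\max(0,\langle r,r'\rangle)r$. It acts on the skew field of fractions of the torus by the automorphism
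\[
\mu_r(u^p)=\sum_{k\ge0}\frac{[c][c-1]\cdots[c-k+1]}{[1][2]\cdots[k]}\,u^{p+kr},\qquad c=\langle r,p\rangle .
\]

We let the non-anchors slide to the left, each staying in its own unit interval. Put $\delta_i=o_i-o_{i-1}$. Let $w$ be a bridge of level $i$, and let $t$ be its fractional part plus an integer $k$. We call $t$ a \emph{wall time} of level $i$, and put $w_t=w+k\delta_i$ and $r_t=w_t-o_{i-1}$. For the markers put $t_s=\pos(z_s)+1$, and extend to all $s\in\Z$ by $z_{s+d}=z_s+o_0$ and $t_{s+d}=t_s+1$. For generic real $t$, the configuration $\Gamma_t$ has the old anchors, the bridges $w_{t'}$ with $t<t'<t+1$ at $i-1+t'-t$, and the markers $z_s$ with $t<t_s<t+1$ at $t_s-t-1$. These vectors form a basis of $M$. One checks directly that their pairings follow the rule above, except between two markers. We call the quantum torus with this basis \emph{chart $t$}.

\begin{lemma}\label{lem:rotate}
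As $t$ increases through a wall time $t'$, the roots undergo the mutation at $r_{t'}$. The map $\mu_{r_{t'}}$ sends the old $F(\Gamma_t)$ to the new one, and fixes the monomials of the current markers.
\end{lemma}

\begin{proof}
Just before $t'$, the bridge $w=w_{t'}$ has the smallest fractional part. So $r=w-o_{i-1}$ is a root. Its pairing is $-1$ with $o_{i-1}$ and $w$, it is $1$ with $o_i$, and it is $0$ with the other vertices. Since the new bridge is $o_i+r$, this gives the statements on roots and markers. If an independent set $I\cup\{o_{i-1}\}$ avoids $o_i$, then $\mu_r$ sends $u^{I+o_{i-1}}+u^{I+w}$ to $u^{I+o_{i-1}}$. If $I\cup\{o_i\}$ avoids $o_{i-1}$, it sends $u^{I+o_i}$ to $u^{I+o_i}+u^{I+o_i+r}$. The other terms of $e_k(\Gamma_t)$ are fixed.
\end{proof}

We identify all charts by these mutations, which commute with the bar involution. Let $\beta_i(p)$ be the sum of the coordinates of $p$ at the bridges of level $i$, and let $\beta=(\beta_1,\dots,\beta_N)$. Let $\beta_0$ be the sum at the markers, and $\beta_{N+1}=0$. Then
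\begin{equation}\label{eq:anchor}
\langle p,o_j\rangle=\beta_j(p)-\beta_{j+1}(p).
\end{equation}
The bridge coordinates of $p$ do not depend on the chart, and a change of chart adds only nonnegative multiples of the $r_t$ to exponents. So the property of having nonnegative bridge exponents is independent of the chart, and so are the terms of minimal degree $\beta$. We write $\Psi_{[0]},\Psi_{[1]},\Psi_{[2]}$ for the parts of $\Psi$ with $\beta=0$, $(1,0,\dots)$ and $(2,1,0,\dots)$. Let $\xi_j$ be the operator $u^p\mapsto u^{p+o_j}$.

Let $B_s$ be the element that equals $u^{z_s}$ in the charts where $z_s$ is a marker.

\begin{lemma}\label{lem:B}
We have $B_s\,p_k(\Gamma)-p_k(\Gamma)B_s=(v^k-v^{-k})B_{s+dk}$. In a chart where $z_s$ is a marker,
\[
v^kB_{s+dk}=\sum u^{z_s}u^{w^1}\cdots u^{w^k}\qquad(k\ge0),
\]
summed over the sequences of non-markers with $\pos(w^{i+1})<\pos(w^i)+1$, where $w^0=z_s$.
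\end{lemma}

\begin{proof}
Let $\partial\Psi=(\Psi e_1(\Gamma)-e_1(\Gamma)\Psi)/(v-v^{-1})$. Just before time $t_s$, the only non-marker adjacent to $z_s$ is $o_0$. Hence $\partial B_s=B_{s+d}$.

Let $z=z_s$ and $E=\sum_kx^ke_k(\Gamma)$, and let $E'$ be the part of $E$ that involves no neighbor of $z$. The sum of $u^w$ over the non-neighbors $w$ of $z$ commutes with $u^zE'$. For a neighbor $w$ and a set $I$ occurring in $E'$, the pairing $\langle z+I,w\rangle$ is $1$ if $I\cup\{w\}$ is independent, and $0$ otherwise. Therefore
\[
u^zE=(1+vx\partial)(u^zE'),\qquad Eu^z=(1+v^{-1}x\partial)(u^zE').
\]
Left multiplication by $E$, right multiplication by $E$, and $\partial$ commute. Eliminating $u^zE'$ and taking logarithms gives the first formula. We also get $\sum_k(-vx)^kB_{s+dk}E=u^zE'$. The sums over sequences satisfy the same equation, since the terms cancel in pairs when the last vertex of a sequence is moved to the front of the independent set. This gives the second formula.
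\end{proof}

For a tuple $s$ of integers with distinct residues in $\{0,\dots,d-1\}$, let $\inv(s)$ be the number of inversions of the residues, and put $T_s=v^{-\inv(s)}B_{s_1}B_{s_2}\cdots$. Since two current markers are monomials,
\begin{equation}\label{eq:swap}
T_{\dots j,i\dots}=v^{-1}T_{\dots i,j\dots}\qquad\text{if }i<j<i+d.
\end{equation}
For increasing $s$ we have $(T_s)_{[0]}=v^{\ell(s)}u^{\sum z_{s_i}}$, where $\ell(s)=\sum_{i<j}\fl{(s_j-s_i)/d}$.

For $a\in\N^d$ let $s(a)$ be the increasing arrangement of the numbers $da_j+j-1$. By \eqref{eq:ma}, $\ell(s(a))=d|a|+\binom d2-|\m_a|$ and $2c(a)-|\m_a|=\inv(s(a))-|a|-\binom d2$. Suppose $G_\m\subset\Gamma$, and let $u^\m$ be the monomial of the sum of its vertices. A product of these vertices in an order with $k$ inverted edges, of which $l$ join two markers, equals $v^{|\m|-\binom d2-2k+2l}u^\m$. So Lemma \ref{lem:B} gives, first for $F=e_\lambda$ and then by linearity,
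\begin{equation}\label{eq:dictionary}
[u^\m]\,T_{s(a)}F(\Gamma)=v^{|\m|-|\m_a|}\,(\omega\st_a(\m)\mid F),
\end{equation}
where $(\ \mid\ )$ is the Hall inner product.

From now on we regard $T_sF(\Gamma)$ as a function of $\Gamma$. Passing from $\Gamma$ to $\Gamma_t$, with $t$ just after $t_0$, lowers every index by one; the factor $v^{-\inv}$ compensates for the new pairings between markers. So raising all indices by one preserves linear identities and commutes with the bar involution. We denote this operator by $\pi$. The elements $T_sm_\lambda(\Gamma)$, for increasing $d$-tuples $s$, are linearly independent. Indeed, after applying a power of $\pi$ we may evaluate \eqref{eq:dictionary} on the disjoint unions of $G_{\m_a}$ with complete graphs, and we get a triangular matrix. Let $\widehat\cL$ be their $\Z[v]$-span. Let $\cL$ be the $\Z[v]$-span of the $T_s$ alone, and $\cT=\cL[v^{-1}]$.

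\begin{proposition}\label{prop:Phi}
For each increasing $d$-tuple $s$ and each partition $\lambda$ there is a unique bar-invariant element $\Phi_{s,\lambda}\in T_sm_\lambda(\Gamma)+v\widehat\cL$. It satisfies
\begin{equation}\label{eq:coefficient}
[u^\m]\,\Phi_{s(a),\lambda}=v^{|\m|-|\m_a|}\,[e_\lambda]\,g_a(\m).
\end{equation}
The elements $C_s=\Phi_{s,\emptyset}$ form a basis of $\cL$. Moreover, $T_s-C_s$ is a $v\N[v]$-combination of the $C_{s'}$ with $\ell(s')<\ell(s)$ and the same sum of entries.
\end{proposition}

\begin{proof}
Define $\Phi_{s(a)}(F)$, linear in $F$, by the triangular system
\begin{equation}\label{eq:Phi}
T_{s(b)}F(\Gamma)=\sum_av^{|\m_a|-|\m_b|}\,\Phi_{s(a)}\big((\omega P_{a,b})^\perp F\big),
\end{equation}
and put $\Phi_{s,\lambda}=\Phi_s(m_\lambda)$. By Theorem \ref{thm:main}(1) it lies in the stated coset, and \eqref{eq:coefficient} follows from \eqref{eq:system} and \eqref{eq:dictionary}. By Theorem \ref{thm:main}(2), its squarefree coefficients are bar-invariant. To treat a monomial in which a vertex has exponent $k$, replace that vertex by $k$ vertices very close to it. The substitution of their sum for its variable preserves all our elements, and the new squarefree coefficient is $[1][2]\cdots[k]$ times the old coefficient. So $\Phi_{s,\lambda}$ is bar-invariant. A bar-invariant basis of a lattice is determined by its reduction modulo $v$. This gives uniqueness, and $\pi$ extends the construction to all $s$. The last statement holds because $P_{a,b}\in\N[q]$ when $|a|=|b|$.
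\end{proof}

Define two commuting actions $F\mapsto F[Y]$ and $F\mapsto F[U]$ of $\Lambda$ on the torus over $\mathbb Q(v)$ by
\[
p_k[Y]\Psi=\frac{\Psi p_k(\Gamma)-p_k(\Gamma)\Psi}{v^k-v^{-k}},\qquad
p_k[U]\Psi=\frac{v^kp_k(\Gamma)\Psi-v^{-k}\Psi p_k(\Gamma)}{v^k-v^{-k}}=\Psi p_k(\Gamma)-v^kp_k[Y]\Psi .
\]
Both commute with the bar involution. By Lemma \ref{lem:B}, $F[Y]T_s=F(y_1,y_2,\dots)T_s$, where $y_i$ adds $d$ to $s_i$. Put $Y_k=e_k[Y]$ and
\[
\Omega=\prod_x\sum_{k=0}^d(-vx)^kY_k,
\]
where $x$ runs over the variables $x_1,x_2,\dots$. By \eqref{eq:swap}, each $Y_k$ preserves $\cT$.

\begin{lemma}\label{lem:J}
Let $J=\sum_\lambda h_\lambda(x)J_\lambda$, where each $J_\lambda\in\cT$ is bar-invariant. If $\Omega J\equiv T_s$ modulo $v\cL$, coefficientwise in $x$, then
\[
\sum_\lambda h_\lambda(x)\Phi_{s,\lambda}=\sum_\lambda h_\lambda(x)\,m_\lambda[U]J=\sum_\lambda h_\lambda(x)\,(\Omega J)\,m_\lambda(\Gamma).
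\]
\end{lemma}

\begin{proof}
The second equality follows from the Cauchy identity and the definition of $U$. The middle expression is bar-invariant, and the last one has the required reduction modulo $v$.
\end{proof}

For $d=1$ we may take $J=B_s$, and we recover \cite[Theorem 1.2]{AN}. We next consider two markers. For $j=i+e+dl$, with $0<e<d$ and $l\ge0$, put $\Delta_{i,j}=T_{i,j}-vT_{i+e,j-e}$.

\begin{lemma}\label{lem:Delta}
In a chart where $z_i$ and $z_{i+e}$ are both markers, $\Delta_{i,i+e+d}=\sum u^{z_i+z_{i+e}+w_t}$, summed over the wall times $t\in(t_i,t_{i+e})$ of level $1$. For $l\ge1$ we have $\Delta_{i,j}=h_{l-1}[Y]\Delta_{i,i+e+d}$. In particular $\Delta_{i,j}$ is bar-invariant.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:B}, $T_{i,i+e+d}$ is the sum of $u^{z_i+z_{i+e}+w}$ over the non-markers $w$ adjacent to $z_{i+e}$, with coefficient $v$ if $w$ is also adjacent to $z_i$ and coefficient $1$ otherwise. The terms of the first kind make up $vT_{i+e,i+d}$. The second formula follows by induction, since $Y_1\Delta_{i,j}=\Delta_{i+d,j}+\Delta_{i,j+d}$, $Y_2\Delta_{i,j}=\Delta_{i+d,j+d}$, and $\Delta_{i,i+e}=0$ by \eqref{eq:swap}.
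\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The $\Z[v]$-span $\cL'$ of the $\Delta_{i,j}$ is stable under $Y_1$, $Y_2$ and $\pi$. So for $s=(i,j)$ with $j\ge i+3$, Lemma \ref{lem:J} applies with $J=\Delta_{i,j}$. For $\Pi=T_{i,i+1}$ we have $Y_1\Pi=[2]\pi\Pi+\Delta_{i,i+3}$ and $Y_2=\pi^2$. Hence
\[
(1-vxY_1+v^2x^2Y_2)(1-x\pi)^{-1}\Pi\equiv(1-v^2x\pi)\Pi\pmod{v\cL'},
\]
and the lemma applies with $J=\sum_kh_k\pi^k\Pi$. Now $\Omega=\sum_{k,l}(-v)^{k+l}e_ke_ly_1^ky_2^l$. By the computation that gave \eqref{eq:dictionary}, the coefficient of $u^\m$ in $\sum_\lambda h_\lambda(\Omega T_{s(a,b)})m_\lambda(\Gamma)$ is $v^{|\m|-|\m_{(a,b)}|}\omega\phi_{a,b}$. The move $(i,j)\mapsto(i+1,j-1)$ raises $|\m_{(a,b)}|$ by one, and $\pi$ raises it by two. Substituting into \eqref{eq:coefficient} gives the three cases.
\end{proof}

For the rest of this section $d=3$. The \emph{gaps} of $s=(i,j,k)$ are $(j-i,k-j)$. We call $s$ \emph{tight} if its gaps are $(1,1)$, \emph{wide} if both exceed $3$, and \emph{intermediate} otherwise. Put $\Pi_i=T_{i,i+1,i+2}$. For intermediate $s$, let $\sigma s=(i,k,j+3)$ if $k-j<3$, and $\sigma s=(j,i+3,k)$ otherwise. This is a bijection of the intermediate triples, acting on gaps by
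\[
\cdots\to(1,7)\to(2,5)\to(1,4)\to(2,2)\to(4,1)\to(5,2)\to(7,1)\to\cdots.
\]
Let $\cL'=\{\Psi\in\cL;\ \Psi_{[0]}=0\}$. It has the basis $T_s-v^{\ell(s)}\Pi$, where $s$ is not tight and $\Pi$ is the $\Pi_i$ with the same sum of entries. For such $s$ we have $C_s\in\cL'$, since $(C_s)_{[0]}$ is bar-invariant and divisible by $v$. Applying \eqref{eq:swap} to this basis shows that $vY_1$ and $vY_2$ preserve $\cL'$, and that modulo $v\cL'$
\begin{equation}\label{eq:sigma}
vY_1C_s\equiv C_{\sigma s},\quad vY_2C_s\equiv\pi^3C_{\sigma^{-1}s}\quad(s\text{ intermediate}),\qquad vY_1C_s\equiv vY_2C_s\equiv0\quad(s\text{ wide}).
\end{equation}
(For the gaps $(2,2)$ a tight term also appears, and it cancels against the contribution of $v\Pi$.) Also $Y_3=\pi^3$.

\begin{proposition}\label{prop:J}
For each increasing triple $s$ there is a series $J$ as in Lemma \ref{lem:J} in which every $J_\lambda$ is an $\N[v^{\pm1}]$-combination of the $C_{s'}$.
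\end{proposition}

\begin{proof}
By \eqref{eq:sigma} we can take $J=C_s$ if $s$ is wide, and $J=\sum_kh_kC_{\sigma^ks}$ if $s$ is intermediate. It remains to treat $s=(0,1,2)$.

Define a sequence $R=(R_j)_{j\ge0}$ in $\cT$ as follows. Put $R_0=\Pi_0$, and let $R_{j+1}$ be the bar-invariant element congruent to $(vY_1-v^3\pi)R_j$ modulo $v\cL$. Let $\varsigma$ be the shift $(\varsigma R)_j=R_{j+1}$, and set
\[
\alpha_1=\varsigma+v^3\pi-vY_1,\qquad \alpha_2=v^2Y_2-\pi^2-v^3\pi\varsigma .
\]
These commuting operators satisfy
\begin{equation}\label{eq:factor}
1-vxY_1+v^2x^2Y_2-v^3x^3Y_3=(1-\varsigma x+\pi^2x^2)(1-v^3\pi x)+x\alpha_1+x^2\alpha_2 .
\end{equation}
Call a sequence \emph{small} if all its terms lie in $v\cL'$. The operators $\varsigma,\pi,\alpha_1,\alpha_2$ preserve small sequences.

We claim that $\alpha_1R$ and $\alpha_2R$ are small. On the parts without bridges, $\pi,Y_1,Y_2$ act as $\xi_0,[3]\xi_0,[3]\xi_0^2$. Since $v[3]-v^3=[2]$, induction gives $(R_j)_{[0]}=[2]^j(\Pi_j)_{[0]}$. So the terms of $\alpha_1R$ and $\alpha_2R$ have no part without bridges, and $\alpha_1R$ is small by construction. Next, $v^2Y_2\Pi_0=\Pi_2+vT_{1,3,5}+v^2T_{0,4,5}$ and $R_1\in v^{-1}\cL$. Hence $(\alpha_2R)_0\in v\cL'$. The claim follows by induction from
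\[
(\alpha_2R)_{j+1}=(\alpha_2\alpha_1R)_j+(vY_1-v^3\pi)(\alpha_2R)_j .
\]

Let $J$ be the initial term of the sequence $\prod_x(1-\varsigma x+\pi^2x^2)^{-1}R$. By \eqref{eq:factor} and the claim, $\Omega J\equiv\Pi_0$. Write formally $\varsigma=\pi(\zeta+\zeta^{-1})$. The product becomes $\sum_{k,l}h_kh_l\pi^{k+l}\zeta^{k-l}$. So $J_\lambda=0$ if $\lambda$ has more than two parts, and $J_{(k+l,k)}=\pi^{2k}J_{(l)}$, where $J_{(0)}=\Pi_0$. For $l\ge1$, the coefficient of $h_l$ in $\Omega J$ gives
\[
J_{(l)}\equiv v^lp_l[Y]\Pi_0=v^lT_{3l,1,2}+v^lT_{0,3l+1,2}+v^lT_{0,1,3l+2}\pmod{v\cL}.
\]
The first term is $v^{l-2}\,\overline{T_{1,2,3l}}$, which is a nonnegative combination of the $C_{s'}$ by Proposition \ref{prop:Phi}. The third term lies in $v\cL$. For the second, iterating the definition of $\Delta$ writes $T_{2,3l+1}$ as $v^{l-1}T_{i,j}$, with $0<i<j<i+3$, plus elements $\Delta$ with coefficients $1,v,\dots,v^{l-2}$. Since $vT_{3l+1,2}=\overline{T_{2,3l+1}}$, the second term is congruent to $T_{0,i,j}$. Thus the coefficients of $J_{(l)}$ in the basis $C_{s'}$ are nonnegative in degrees $\le0$. They are bar-invariant, so they are nonnegative in all degrees.
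\end{proof}

We also need to know the parts with one bridge. Write $B_k*\Delta_{i,j}=T_{k,i,j}-vT_{k,i+e,j-e}$, and define $\Delta_{i,j}*B_k$ in the same way. Up to a power of $v$, these are the two products of $B_k$ and $\Delta_{i,j}$. For $k\in\Z$ put
\[
s_k=\sigma^k(0,1,5),\qquad X_k=\begin{cases}v^kB_{3k}*\Delta_{1,5}&\text{if }k\ge0,\\ v^{2-k}\Delta_{1,5}*B_{3k}&\text{if }k<0.\end{cases}
\]
Every intermediate triple is a translate of exactly one $s_k$.

\begin{lemma}\label{lem:one}
The following properties hold.
\begin{enumerate}
\item For $\Psi\in\cL'$, the coefficients of $\Psi_{[1]}$ lie in $\Z[v]$.
\item The wide $C_s$ form a basis of $\{\Psi\in\cT;\ \Psi_{[0]}=\Psi_{[1]}=0\}$.
\item The element $X_k-C_{s_k}$ is a $v\Z[v]$-combination of wide $C_s$.
\item Put $A_e=C_{0,3+e,6+2e}$ for $e=1,2$. Every wide $C_s$ equals $s_\kappa[Y]\pi^jA_e$ for some Schur function $s_\kappa$ and some $j,e$.
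\item Put $Z_e=B_0*\Delta_{3+e,6+2e}$. For some $c\in v\N[v]$,
\[
Z_1=A_1+vC_{1,3,8},\qquad Z_2=A_2+c\,\pi A_1+vC_{2,3,10}+v^2C_{2,4,9}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=i+e+3l$ with $l\ge1$. By \eqref{eq:anchor}, $F[Y]$ acts on $(\Delta_{i,i+e+3})_{[1]}$ as $F(\xi_0,\xi_1)$. Also $\langle z_k,w_t\rangle=-\fl{t-t_k}$ for a wall time $t$ of level $1$. So, by Lemma \ref{lem:Delta}, $(B_k*\Delta_{i,j})_{[1]}$ and $(\Delta_{i,j}*B_k)_{[1]}$ are sums over $t\in(t_i,t_{i+e})$ and $0\le\nu<l$ of the monomials $\xi_0^\nu\xi_1^{l-1-\nu}u^{z_k+z_i+z_{i+e}+w_t}$. The powers of $v$ are, respectively,
\begin{equation}\label{eq:exponents}
\begin{aligned}
\fl{\tfrac{i-k}3}+\fl{\tfrac{i+e-k}3}-\fl{t-t_k}+\nu&\ \ge\ \fl{\tfrac{i-k}3},\\
\fl{\tfrac{k-i}3}+\fl{\tfrac{k-i-e}3}+\fl{t-t_k}-\nu&\ \ge\ \fl{\tfrac{k-j}3}.
\end{aligned}
\end{equation}
For a non-tight $s=(i,j,k)$, take $B_i*\Delta_{j,k}$ if $k-j>3$, take $\Delta_{i,j}*B_k$ if only $j-i>3$, and take $vB_j*\Delta_{i,k}$ if the gaps are $(2,2)$. In each case we get $T_s-vT_{s'}$ with $\ell(s')=\ell(s)-1$. These elements form a basis of $\cL'$, so \eqref{eq:exponents} gives (1). If $s$ is wide, it also shows that $(C_s)_{[1]}$ is divisible by $v$. Being bar-invariant, this part vanishes.

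Apply $1-vxY_1+v^2x^2Y_2-v^3x^3Y_3$ to $\sum_{k\ge0}x^kX_k$. The result is $B_0*(\Delta_{1,5}-vx\Delta_{1,8}+v^2x^2\Delta_{4,8})$, which is congruent to $X_0$ modulo $v\cL'$. By \eqref{eq:sigma} and induction, $X_k\in C_{s_k}+v\cL'$ for $k\ge0$. For $k<0$ use the same argument with the $y_i^{-1}$, starting from $\Delta_{1,5}*B_6\equiv C_{s_2}$. By \eqref{eq:exponents},
\[
(\pi^jX_k)_{[1]}=\sum_{t_{j+1}<t<t_{j+2}}u^{z_{j+3k}+z_{j+1}+z_{j+2}+w_t}.
\]
This is bar-invariant, so by (1) it equals $(\pi^jC_{s_k})_{[1]}$. For $N\ge1$ these sums are nonzero and have disjoint supports. This proves (2) and (3).

Let $s$ be wide, so that $\ell(s)\ge4$. We have $C_s\in T_s-v^{\ell(s)}\Pi+v\cL'$. By \eqref{eq:sigma}, $Y_1C_s$ lies in $\cL$ and is congruent modulo $v$ to $Y_1T_s$ plus intermediate terms. It is bar-invariant, and it lies in the space described in (2). So it is the sum of the wide $C_{s'}$ obtained by adding $3$ to one entry of $s$. The same holds for $Y_2$, with two entries. These are the Pieri rules for $GL_3$, and (4) follows. (Compare the factorization in the lowest two-sided cell \cite{Xi}.)

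In (5), the intermediate terms are read off from \eqref{eq:exponents}. The wide terms are controlled by Proposition \ref{prop:Phi}. We have $Z_1=T_{0,4,8}-vT_{0,5,7}$, where $\ell$ is $4$ and $3$, and $Z_2=T_{0,5,10}-vT_{0,7,8}$, where $\ell$ is $5$ and $4$. The only wide triples with $\ell\le4$ have gaps $(4,4)$, and $C_{1,5,9}$ does not occur in $T_{0,7,8}$.
\end{proof}

\section{Positivity of $\ch(L_a)$}\label{sec:pos}

We recall the results of Davison and Mandel \cite{DM} on quantum theta functions, which extend those of \cite{GHKK}. The references are Theorem 1.1, Theorem 1.2(9), the construction by broken lines, and, for mutations, Appendix A of \cite{DM}. Consider a lattice with an integral skew form and a set of roots that is part of a basis. Let $M^+$ be the monoid generated by the roots. As usual, the scattering diagram is drawn after adding principal coefficients.

\begin{enumerate}
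\item[(T1)] There is a topological basis $\vartheta_p$ of the quantum torus completed along $M^+$. The element $\vartheta_p$ is supported on $p+M^+$, contains $u^p$ with coefficient $1$, and has bar-invariant coefficients in $\N[v^{\pm1}]$. We call $p$ its \emph{index}. The structure constants lie in $\N[v^{\pm1}]$.
\item[(T2)] If $\langle r,p\rangle\ge0$ for all roots $r$, then $\vartheta_p=u^p$. For a root $r$, the terms of $\vartheta_p$ on $p+\Z r$ are $u^p$ if $\langle r,p\rangle\ge0$, and $\mu_r^{-1}(u^p)$ otherwise. The terms that use only a subset of the roots form the theta function for that subset. Translation by a vector orthogonal to all roots permutes the theta functions.
\item[(T3)] Each wall of the scattering diagram lies in $\gamma^\perp$ for some $\gamma\in M^+$, and crossing it is conjugation by a power series in $u^\gamma$. Transport $\vartheta_p$ from the chamber where all $\langle r,\cdot\rangle$ are positive to a generic point $Q$. The result is a sum over the broken lines ending at $Q$, with weights in $\N[v^{\pm1}]$. A segment with exponent $p'$ has velocity $-p'$.
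\item[(T4)] The diagrams before and after the mutation at $r$ agree on the half-space $\langle r,\cdot\rangle<0$. As a formal sum, $\mu_r(\vartheta_p)$ is the new theta function of index $p+\max(0,\langle r,p\rangle)r$.
\end{enumerate}

We apply this in each chart $t$, with monoid $M_t^+$. Write $a_\vartheta(\Psi)$ for the coefficient of $\vartheta$ in $\Psi$. We call $\Psi$ \emph{positive} if all $a_\vartheta(\Psi)$ lie in $\N[v^{\pm1}]$. Inequalities between Laurent polynomials are coefficientwise.

Let $H_i^t(p)$ be the sum of the coordinates of $p$, in chart $t$, at the vertices with position at least $i$. For $1\le i\le N$ we have $H_i^t\ge0$ on $M_t^+$ and $H_i^{t+1}=H_i^t-\beta_i$. Therefore
\begin{equation}\label{eq:past}
\gamma\in M_{t}^+\text{ for all }t\ll0\quad\Longrightarrow\quad\beta(\gamma)\ge0 .
\end{equation}

\begin{lemma}\label{lem:ray}
Suppose that $\langle r_{t'},p\rangle\le0$ for all wall times $t'<t$. In chart $t$ there is an automorphism $\psi$ with the following properties. It is a convergent product of conjugations by power series in monomials $u^\gamma$ with $\gamma\in M_t^+$ and $\beta(\gamma)\ge0$. Every $\psi(\vartheta)$ has nonnegative coefficients. Finally, $a_{\vartheta_p}(\Psi)=[u^p]\psi(\Psi)$ for all $\Psi$.
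\end{lemma}

\begin{proof}
Let $Q$ be generic in the positive chamber, and let $\psi$ be the transport along the ray $Q+\mathbb R_{\ge0}\,p$. Up to any given order, the far end of the ray meets no wall. A broken line that ends there with exponent $p$ therefore has no bend. So $[u^p]\psi(\vartheta_{p'})$ is $1$ for $p'=p$ and $0$ otherwise, as in \cite{GHKK}. For $t'<t$ we have $-r_{t'}\in M_t^+$, so the whole ray lies in $\langle r_{t'},\cdot\rangle<0$. By (T4), the walls it crosses are walls in all earlier charts. Now use \eqref{eq:past}.
\end{proof}

The next identity is the central step of \cite{OA}. We derive it from (T1)--(T4). A similar use of a twist appears in \cite{MQ}.

\begin{proposition}\label{prop:wilson}
If $\lambda$ has at most $N+1$ parts, then $m_\lambda(\Gamma)$ is the theta function of index $\sum_i\lambda_{i+1}o_i$. Otherwise it is zero.
\end{proposition}

\begin{proof}
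Suppose that $\Psi$ is a Laurent polynomial before and after the mutation at $r$. We first check that its two expansions correspond under (T4). By (T4), a theta function has finitely many terms on each coset of $\Z r$, in both charts. Treat the cosets in increasing order, subtracting the theta functions already found. On the next coset the remainder is a Laurent polynomial in both charts. By (T2), in one of the two charts the theta functions with index in this coset restrict to single monomials on it. So only finitely many of them occur, and the expansion converges in both charts.

Let $\vartheta$ occur in $m_\lambda(\Gamma)$, and let $p(t)$ be its index in chart $t$. Since $m_\lambda(\Gamma)$ is a polynomial in every chart, $H_i^t(p(t))\ge0$. By (T4), $\beta_i(p(t))$ is nondecreasing in $t$, and
\[
H_i^{t+1}(p(t+1))=H_i^t(p(t))-\beta_i(p(t+1)).
\]
A positive value of $\beta_i(p(t))$ would make $H_i^t(p(t))$ negative as $t\to+\infty$. A negative value would do so as $t\to-\infty$. So $p=p(t)$ is constant, $\beta(p)=0$, and $\langle r_t,p\rangle\le0$ at all wall times.

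For any $p$ with $\beta(p)=0$ that satisfies these inequalities, Lemma \ref{lem:ray} applies. By \eqref{eq:anchor}, the $u^\gamma$ with $\beta(\gamma)=0$ commute with the anchors. So $a_{\vartheta_p}(m_\lambda(\Gamma))=[u^p]\,m_\lambda(u^{o_0},\dots,u^{o_N})$. A combination of anchors satisfies the inequalities exactly when its coefficients weakly decrease.
\end{proof}

By (T2), each $B_s$ is a theta function. Hence the products $T_sm_\lambda(\Gamma)$ are positive. Let $\Theta(\Gamma)$ be the set of theta functions occurring in them, for $d$-tuples $s$. By positivity, they are Laurent polynomials in every chart, and have nonnegative bridge exponents. Their span contains all $\Phi_{s,\lambda}$.

The elements $\Delta_{i,i+e+d}$ are positive too. Indeed, in the chart of Lemma \ref{lem:Delta}, each nonzero coefficient of the positive element $T_{i,i+e+d}$ is $1$ or $v$. Theta functions are bar-invariant, so each of those that occur has multiplicity $1$ or $v$. The ones of multiplicity $1$ add up to $\Delta_{i,i+e+d}$.

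\begin{lemma}\label{lem:types}
Let $\vartheta\in\Theta(\Gamma)$. Its index in chart $t$ is a fixed vector $p$ for $t\ll0$, and $\langle r_t,p\rangle\le0$ for $t\ll0$. The numbers $\beta_j(p)-\beta_{j+1}(p)$, for $0\le j\le N$, form a partition of $d$. Every exponent $p'$ of $\vartheta$, in any chart, has $\beta(p')\ge\beta(p)$. For a fixed value of $\beta(p)$, the parts of degree $\beta(p)$ of these theta functions are linearly independent.
\end{lemma}

\begin{proof}
The degree $\beta$ of the index is nonnegative and nondecreasing in $t$. With (T4) this gives the first statement. Since $r_{t-1}=r_t-\delta_i$ at level $i$, we get $\langle\delta_i,p\rangle\ge0$. By \eqref{eq:anchor}, the differences weakly decrease. The last one is $\beta_N(p)\ge0$, and their sum is $d$. An exponent $p'$ of minimal degree occurs in all charts, so \eqref{eq:past} applies to $p'-p$. Linear independence follows from (T1) in an early chart.
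\end{proof}

We call $p$ the \emph{stable index} of $\vartheta$.

\begin{lemma}\label{lem:reduce}
Let $N\ge1$, and let $\Gamma'$ be obtained from $\Gamma$ by deleting $o_N$ and the bridges of level $N$. Suppose that all $\Phi_{s,\lambda}(\Gamma')$ are positive. If the stable index $p$ of $\vartheta\in\Theta(\Gamma)$ has $\beta_N(p)=0$, then $a_\vartheta(\Phi_{s,\lambda}(\Gamma))\ge0$.
\end{lemma}

\begin{proof}
We compute modulo the terms with $\beta_N>0$. Then $o_N$ is an isolated vertex, so $F(\Gamma)\equiv\sum_k\xi_N^k(h_k^\perp F)(\Gamma')$. By \eqref{eq:Phi},
\[
\Phi_{s,\lambda}(\Gamma)\equiv\sum_k\xi_N^k\,\Phi_{s,\lambda\setminus k}(\Gamma'),
\]
where $k$ runs over $0$ and the distinct parts of $\lambda$. The right side involves finitely many $\vartheta'\in\Theta(\Gamma')$, with nonnegative coefficients. For each of them choose a product $T_{s'}m_\kappa(\Gamma')$ in which it occurs. Work in a chart so early that all these $T_{s'}$ are polynomials and Lemma \ref{lem:ray} applies to $p$.

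Put $\varpi=o_0+\dots+o_{N-1}$. By \eqref{eq:anchor}, a vector $\gamma\in M_t^+$ with $\beta_N(\gamma)=0$ is orthogonal to $o_N$ and to $\varpi$. So, modulo $\beta_N>0$, the map $\psi$ commutes with the translations by $o_N$ and $\varpi$. It therefore suffices to show that $\psi(\vartheta')$ has nonnegative coefficients modulo $\beta_N>0$.

Let $K$ be large. Since $e_N(\Gamma')=u^\varpi$, the positive element $T_{s'}m_{\kappa+(K^N)}(\Gamma)$ has three kinds of terms. Those supported on $\Gamma'$ form $v^{dK}$ times the translate of $T_{s'}m_\kappa(\Gamma')$ by $K\varpi$. Every other term has $\beta_N>0$, or has exponent at least $K$ at $o_N$. By (T2), applied to the roots of $\Gamma'$, some theta function $\widetilde\vartheta$ in this product has the translate of $\vartheta'$ by $K\varpi$ as its part supported on $\Gamma'$. By positivity, the other terms of $\widetilde\vartheta$ are of the two other kinds. Now $\psi(\widetilde\vartheta)$ has nonnegative coefficients, and $\psi$ never lowers the exponent of $o_N$. So the coefficients of $\psi(\vartheta')$ with $\beta_N=0$ and with exponent less than $K$ at $o_N$ are nonnegative. Let $K\to\infty$.
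\end{proof}

By Lemma \ref{lem:types}, $\beta_N(p)=0$ whenever $N\ge d$. So only the configurations with at most $d$ anchors need separate treatment.

From now on $d=3$. The degree $\beta(p)$ of a stable index is $0$, $(1,0,\dots)$ or $(2,1,0,\dots)$, and we say that $\vartheta$ has \emph{type} $0$, $1$ or $2$. Let $\Psi$ be in the span of $\Theta(\Gamma)$. By Lemma \ref{lem:types}, if $\Psi_{[0]}=0$ then $\Psi$ involves no theta function of type $0$. If also $\Psi_{[1]}=0$, it involves only type $2$.

\begin{lemma}\label{lem:small}
If $N\le1$, then all $\Phi_{s,\lambda}(\Gamma)$ are positive.
\end{lemma}

\begin{proof}
It suffices to show that $a_\vartheta(T_sm_\lambda(\Gamma))\in\N[v]$ for all increasing $s$. Then $a_\vartheta(\Phi_{s,\lambda})$, which is bar-invariant, equals the constant term of this polynomial. For $N=0$ the theta functions are monomials and the claim is clear.

Let $N=1$. By (T2), the elements $\Xi_{i,k}=(\xi_0\xi_1)^k\Pi_i$, $k\ge0$, are theta functions, and they have type $0$. Call an element \emph{good} if it is a $\Z[v]$-combination of the $\Xi_{i,k}$ plus an element $\Psi$ such that $\Psi_{[0]}=0$ and $\Psi_{[1]}$ has coefficients in $\Z[v]$. Each $T_s$ is good by Lemma \ref{lem:one}(1).

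Right multiplication by $e_1(\Gamma)$ and $e_2(\Gamma)$ preserves good elements. On $\Psi_{[1]}$ they act as $v^2\xi_0+v\xi_1$ and $v^3\xi_0\xi_1$, and $\Xi_{i,k}e_2(\Gamma)=v^3\Xi_{i,k+1}$. It remains to consider
\[
\Pi_ie_1(\Gamma)-v^3\Pi_{i+1}-\Xi_{i-1,1},
\]
which has no part without bridges. In a chart where $\Pi_i$ is a monomial, the one-bridge parts of all three terms have coefficients in $\Z[v]$. For the first term this holds because markers pair nonnegatively with bridges. For the other two, each intervening wall has pairing $\pm1$ with the monomial of $\Pi_{i\pm1}$, and contributes the coefficient $1$.

So $T_sm_\lambda(\Gamma)$ is good. Its remainder $\Psi$ is its part of type $1$, hence is positive. For $\vartheta$ of type $1$ with stable index $p$ we get $0\le a_\vartheta(\Psi)\le[u^p]\Psi_{[1]}\in\Z[v]$.
\end{proof}

\begin{lemma}\label{lem:central}
Let $N=2$, and let $\vartheta$ have type $2$ and stable index $p$. Then $p$ is its index in every chart. Let $\Psi\in\cT$. If $F$ is homogeneous of positive degree, then $a_\vartheta(F[U]\Psi)=0$. If $\Psi$ is positive, then $a_\vartheta(s_\kappa[Y]\Psi)\ge0$ for every $\kappa$.
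\end{lemma}

\begin{proof}
By \eqref{eq:anchor}, $\langle\delta_1,p\rangle=\langle\delta_2,p\rangle=0$. So $\langle r_t,p\rangle$ is periodic in $t$, and hence is always at most $0$. This gives the first statement. It also lets us apply Lemma \ref{lem:ray} in chart $t$ for a large integer $t$.

Put $H=H_1^0+H_2^0$. The bridges of chart $t$ have $H\ge t$, and so do the exponents $\gamma$ in $\psi$ with $\beta(\gamma)\ne0$. Therefore $\psi(F(\Gamma))$ is $F(u^{o_0},u^{o_1},u^{o_2})$ plus terms with $H\ge t$. Neither $\psi$ nor the mutations at positive times lower $H$. So $H$ is bounded below on $\psi(\Psi)$, independently of $t$. For large $t$, we may thus replace $\psi(F(\Gamma))$ by $F(u^{o_0},u^{o_1},u^{o_2})$ when we compute the coefficient of $u^p$. An exponent with $\beta=(2,1)$ has pairing $1$ with each anchor. On such monomials $p_k[U]$ then acts as $0$, and $p_k[Y]$ acts as $p_k(\xi_0,\xi_1,\xi_2)$.
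\end{proof}

\begin{lemma}\label{lem:C}
Let $N=2$ and let $\vartheta$ have type $2$. Then $a_\vartheta(C_s)\ge0$ for every $s$.
\end{lemma}

\begin{proof}
If $s$ is tight, then $C_s=T_s$ is positive. We show next that $a_\vartheta(C_s)\in\N$ when $s$ is wide. Let $p$ be the index of $\vartheta$.

Call an exponent with $\beta=(2,1)$ \emph{split} in a given chart if its two bridges of level $1$ are distinct, and have the same neighbors among the markers and its bridge of level $2$. The index $p$ is never split. Otherwise, let $w$ be the later of the two bridges, let $w^-$ be the bridge preceding $w$ in the configuration, and put $r=w-w^-$. Then $\langle r,p\rangle=-1-k$, where $k$ is the exponent of $w^-$ in $p$. By (T2), $\vartheta$ contains $u^{p+(k+1)r}$, which has a negative bridge exponent. This is impossible.

Fix $e\in\{1,2\}$, and work in the chart just after time $t_e$. Just before $t_e$, the markers are $z_e,z_{e+1},z_{e+2}$, and no mutation occurs at $t_e$. By \eqref{eq:Phi} and Lemma \ref{lem:B}, the intermediate terms of $Z_e$ in Lemma \ref{lem:one}(5) are combinations of positive elements $T_{s'}$ whose monomials have at most two bridges. So these terms contribute neither to $(Z_e)_{[2]}$ nor to $a_\vartheta(Z_e)$.

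We compute $(Z_e)_{[2]}$ at $v=1$. By Lemma \ref{lem:B},
\[
\Delta_{3+e,6+2e}=\sum u^{z_{2e}+z_{3+e}+w+w'},
\]
where $w$ is a bridge adjacent to $z_{2e}$, and $1\le\pos(w')<\pos(w)+1$. Crossing the walls between $t_0$ and $t_e$ gives
\[
B_0=u^{z_0}\Big(1+\sum u^{\tilde w-o_1}+\sum u^{\tilde w+\tilde w'-o_1-o_2}\Big),
\]
where $\tilde w$ is a bridge of level $1$ not adjacent to $z_3$, and $\tilde w'$ is a bridge of level $2$ not adjacent to $\tilde w$. A term of $(Z_e)_{[2]}$ either uses the first sum and has $w'$ of level $2$, or uses the second sum and has $w'=o_1$. The anchor exponents distinguish the two cases. Within one case, a monomial can arise twice only by exchanging $w$ and $\tilde w$. This forces $e=2$, with both bridges adjacent to $z_4$ and not to $z_3$, and with both or neither adjacent to the bridge of level $2$. So the monomial is split. Since $Z_e$ is positive, its coefficient at a non-split exponent is therefore $0$ or a single power of $v$.

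By Lemma \ref{lem:one}(2), $A_1$ and $A_2$ involve only theta functions of type $2$. We have $a_\vartheta(A_1)=a_\vartheta(Z_1)\ge0$, so $A_1$ is positive. As $(A_1)_{[2]}=(Z_1)_{[2]}$ is bar-invariant, its non-split coefficients are $0$ or $1$. Hence $a_\vartheta(A_1)\le[u^p]A_1$ is a constant. This holds for all configurations with $N=2$, so $a_\vartheta(\pi A_1)\in\N$ as well. It follows that $a_\vartheta(A_2)$ is congruent to $a_\vartheta(Z_2)\ge0$ modulo $v\Z[v]$. It is bar-invariant, so it is nonnegative. Thus $A_2$ is positive and $(A_2)_{[2]}\le(Z_2)_{[2]}$, so the non-split coefficients of $(A_2)_{[2]}$ are also $0$ or $1$.

By Lemma \ref{lem:central}, $s_\kappa[Y]A_e$ is positive. Hence
\[
0\le a_\vartheta(s_\kappa[Y]A_e)\le[u^p]\,s_\kappa(\xi_0,\xi_1,\xi_2)(A_e)_{[2]}\in\N,
\]
because adding anchors to $p$ keeps it non-split. By Lemma \ref{lem:one}(4), this settles the wide case.

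Finally, $X_k$ is positive. By Lemma \ref{lem:one}(3) and the wide case, $a_\vartheta(C_{s_k})$ is congruent to $a_\vartheta(X_k)$ modulo $v\Z[v]$. It is bar-invariant, so it is nonnegative. Applying $\pi$ gives all intermediate $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Remark \ref{rem:pad} we may take $d=3$. We prove by induction on $N$ that all $\Phi_{s,\lambda}(\Gamma)$ are positive. For $N\le1$ this is Lemma \ref{lem:small}. Let $N\ge2$, and let $\vartheta\in\Theta(\Gamma)$ have stable index $p$. If $\beta_N(p)=0$, we apply Lemma \ref{lem:reduce}. Otherwise $N=2$ and $\vartheta$ has type $2$. Take $J$ as in Proposition \ref{prop:J}. Lemmas \ref{lem:J} and \ref{lem:central} give $a_\vartheta(\Phi_{s,\lambda})=a_\vartheta(J_\lambda)$, and this is nonnegative by Lemma \ref{lem:C}.

By (T1), all coefficients of $\Phi_{s,\lambda}$ in the quantum torus are now nonnegative. The theorem follows from \eqref{eq:coefficient}.
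\end{proof}

\section{Further directions}

Lemma \ref{lem:reduce} holds for every $d$. The restriction $d\le3$ comes only from our analysis of the configurations with at most $d$ anchors.

\begin{question}
Is $g_a(\m)$ $e$-positive for every $d$?
\end{question}

Our formulas for $g_a(\m)$ have signs, and the proof of positivity passes through broken lines.

\begin{question}
Is there a closed formula for the inverse of $P$ when $d\ge3$? Is there a rule for the coefficients $[e_\lambda]g_a(\m)$ that counts objects attached directly to $G_\m$?
\end{question}

\appendix

\section{Remembering both ends of the flag}\label{app}

\begin{proposition}
Let $n=7$ and $\m(i)=\min(i+1,7)$, and let $f$ be the map $V_\bullet\mapsto(V_1\subset V_6)$. Consider the summand of $Rf_*\C$ supported on the $X$-invariant flags. In degree $6$, its $S_5$-module has character $h_5-h_{4,1}+2h_{3,2}$, and it is not a permutation representation.
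\end{proposition}

\begin{proof}
Fix a diagonal $X$. The Hessenberg variety is the permutohedral variety of dimension $6$, and $f$ is equivariant for the diagonal torus. Let $\bv$ span $V_1$, and let $V_6=\ker\varphi$. On the image of $f$ we have $\varphi(X^j\bv)=0$ for $j\le5$. If $\varphi(X^6\bv)\ne0$, then $\bv$ is cyclic and the fiber is a point. Otherwise $\bv$ and $\varphi$ have disjoint supports $A$ and $B$, by the Vandermonde determinant. Put $k=7-|A|-|B|$. The flags with given $A$ and $B$ form a torus orbit of codimension $k+1$, whose closure is a product of two projective spaces. The fiber over it is the permutohedral variety of $\C^k$.

So $Rf_*\C$ is the intersection complex of the image, plus shifted constant sheaves on these orbit closures. Since $k+1\le6$, the intersection complex has no stalk in degree $6$. The fibers with $k\le3$ have no $H^6$. For $k=4$, $H^6$ is the trivial module, so each such orbit contributes one constant sheaf in degree $6$. A point with $k=5$ lies in the closure of ten such orbits, and they contribute $2h_{4,1}$. By \cite{BC}, $H^6$ of the fiber at this point has character $h_5+h_{4,1}+2h_{3,2}$, the coefficient of $q^3$ in $\omega\csf_q$ of the path on five vertices. Subtracting gives the stated character.

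Its value at an element of cycle type $(3,2)$ is $3$, and its value at the square of that element is $1$. A permutation cannot have more fixed points than its square.
\end{proof}

\begin{thebibliography}{HHKKO}

\bibitem[AN]{AN} A. Abreu and A. Nigro, \emph{Splitting the cohomology of Hessenberg varieties and $e$-positivity of chromatic symmetric functions}, arXiv:2304.10644.

\bibitem[ANp]{ANp} A. Abreu and A. Nigro, \emph{Parabolic Lusztig varieties and chromatic symmetric functions}, arXiv:2212.13497.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BC]{BC} P. Brosnan and T. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018).

\bibitem[Br]{Br} P. Brunovsk\'y, \emph{A classification of linear controllable systems}, Kybernetika 6 (1970).

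\bibitem[DM]{DM} B. Davison and T. Mandel, \emph{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021); arXiv:1910.12915.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[GP]{GP} M. Guay-Paquet, \emph{A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.

\bibitem[Hi]{Hi} T. Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem[HHKKO]{HHKKO} J. Huh, B.-H. Hwang, D. Kim, J. S. Kim and J. Oh, \emph{Refinement of Hikita's $e$-positivity theorem via Abreu--Nigro's $g$-functions and restricted modular law}, arXiv:2504.09123.

\bibitem[Hw]{Hw} B.-H. Hwang, \emph{Chromatic quasisymmetric functions and noncommutative $P$-symmetric functions}, Trans. Amer. Math. Soc. 377 (2024).

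\bibitem[Lu1]{Lu1} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).

\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Parabolic character sheaves, I}, Mosc. Math. J. 4 (2004).

\bibitem[MQ]{MQ} T. Mandel and F. Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem[Mc]{Mc} K. McNulty, \emph{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

\bibitem[OA]{OA} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, September 24, 2026, \texttt{github.com/openai/math}.

\bibitem[SW]{SW} J. Shareshian and M. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. 295 (2016).

\bibitem[Xi]{Xi} N. Xi, \emph{The based ring of the lowest two-sided cell of an affine Weyl group}, J. Algebra 134 (1990).

\end{thebibliography}

\end{document}
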